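\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\de}{\partial}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Hom}{Hom}

\title[A universal bound for invariant operators]{A universal bound on the order of invariant multilinear operators for simple Lie superalgebras of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

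\begin{abstract}
Let $\g$ be an infinite-dimensional simple Lie superalgebra of vector fields from Kac's list, with its standard grading. We prove that every $\g$-invariant $r$-linear differential operator between tensor fields has order at most $7r^2+9r$. The bound depends neither on the types of the tensor fields, nor on $\g$, nor on its superdimension, and it is optimal up to a constant factor. For the other gradings of $\g$ we show that the order is bounded in every arity if and only if the number of even indeterminates is the same as in the standard grading. This proves a conjecture of Grozman, Leites and Shchepochkina and solves the problem accompanying it. The proof studies extreme terms of singular vectors in tensor products of Verma modules.
\end{abstract}

\maketitle

\section{Introduction}

Kac's list \cite{K} of infinite-dimensional simple linearly compact Lie superalgebras contains ten series and the five exceptions $E(1,6)$, $E(3,6)$, $E(3,8)$, $E(4,4)$, $E(5,10)$. Apart from two series of filtered deformations, each of them is the completion of a $\Z$-graded Lie superalgebra $\g=\bigoplus_j\g_j$ of polynomial vector fields. A $\g_0$-module $V$ determines a $\g$-module $T(V)$ of tensor fields, whose dual is a Verma module. The problem of Veblen asks for the differential operators
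\[
T(V_1)\otimes\cdots\otimes T(V_r)\longrightarrow T(V_0)
\]
which commute with $\g$. Following Rudakov, one translates it into the search for singular vectors in a tensor product of $r$ Verma modules. The first step of a classification is usually a bound on the degree of these vectors which does not depend on the $V_i$.

For $r=1$ the Lie algebras $W_n$, $S_n$, $H_n$ were treated by Rudakov \cite{R1,R2}. The exceptional superalgebras have recently been completed, see \cite{CCK1,CCK2,CCK3} and the references there. Much less is known for $r\geq2$. Grozman \cite{G} classified the bilinear operators for $W_n$, and they have order at most 3. Feigin and Fuchs \cite{FF} found the skew-symmetric operators on the line, and Bouarroudj \cite{Bo} found the ternary operators on densities. Finiteness theorems for $W_n$ with fixed tensor types are proved in \cite{CS,KT,FKK}. As reported in \cite[\S1.3]{GLS}, Kirillov showed that for $W_n$ the order is bounded once $n$ and $r$ are fixed (see his survey \cite{Ki}).

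Grozman, Leites and Shchepochkina \cite[\S1.3]{GLS} observed that the analogue of Kirillov's theorem fails for some gradings of the exceptional superalgebras. They asked under which conditions it holds, and conjectured that it does for all the series in the standard grading. They phrase the question in terms of the dimension of the space of operators. Corollary \ref{dimension} and the remark after it make this precise.

In the present paper we prove the conjecture, in a stronger form: the single bound $7r^2+9r$ is valid for all the superalgebras of the list at once, in all superdimensions, and for arbitrary, possibly infinite-dimensional, fibres (Theorem \ref{main}). The Wronskian shows that a bound of this kind cannot be smaller than $r(r+1)/2$. We also determine exactly which regradings admit a bound in every arity (Theorem \ref{criterion}). We do not determine the optimal constant.

Our starting point is the argument by which Cantarini, Caselli and Kac \cite[\S4]{CCK1} bound the degree of singular vectors for $E(5,10)$. They filter a Verma module by the number of odd generators, and note that the highest term of a singular vector is singular for the even part $S_5$, to which Rudakov's classification applies. (A restriction to the even part is also used in \cite{BeM}, for bilinear operators on $\mathbb R^{1|1}$.) In Section \ref{first} we extend this argument to tensor products. It has two limitations: it needs a bound for the even part, and its error term grows with the odd dimension.

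We overcome both by applying the same principle to a second filtration. We single out one even indeterminate $u$ and filter by the degree in the other ones, even or odd. The extreme term of a singular vector then satisfies a system of commutative equations, which bounds its degree in those indeterminates regardless of their number (Section \ref{others}). The degree in $u$ is bounded in Section \ref{one}, by means of linear combinations of vector fields which do not act on the fibres at all. A reduction to one variable, for a different purpose, appears in \cite{FKK}. Section \ref{series} treats the ten series and Section \ref{regr} the other gradings.

\section{Preliminaries}\label{prelim}

The ground field is $\C$. For a $\Z$-graded Lie superalgebra $\g$ we set $\g_-=\bigoplus_{j<0}\g_j$, $\g_+=\bigoplus_{j>0}\g_j$ and $\g_{\geq0}=\g_0\oplus\g_+$. All gradings are bounded below and have finite-dimensional components. We put
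\[
\nu(\g)=\sum_{j>0}j\,\dim(\g_{-j})_{\bar1}.
\]
We recall the facts that we need on the superalgebras of the list, referring to \cite{K,CK,CaK}. We always use their polynomial versions and, until Section \ref{regr}, their standard (principal) gradings.

The superalgebra $W(m,n)$, $m\geq1$, consists of all vector fields in $m$ even and $n$ odd indeterminates. The superalgebra $S(m,n)$ is the derived algebra of the divergence-free fields; it contains all of them if $m\geq 2$.

The elements of $H(2m,n)$, $m\geq1$, and of $HO(n,n)$ are the Hamiltonian fields $H_g$ of generating functions $g$, for an even and an odd symplectic form respectively. In the second case the indeterminates come in conjugate pairs $x_i,\xi_i$, with $x_i$ even, and we let $\Delta=\sum_i\de_{x_i}\de_{\xi_i}$. The subalgebra $SHO(n,n)$ is defined by the conditions
\begin{equation}\label{sho}
\Delta g=0,\qquad \text{the coefficient of $\xi_1\cdots\xi_n$ in $g$ is zero.}
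\end{equation}
In these five series all indeterminates have degree 1.

The contact superalgebras $K(2m+1,n)$ and $KO(n,n+1)$ have indeterminates $z_i$ of degree 1 and one more indeterminate $t$ of degree 2, which is even for $K$ and odd for $KO$. With a suitable normalization, a generating function $g(z)$, homogeneous of degree $\ell$, gives the field
\begin{equation}\label{contact}
\pm(1-\ell/2)\,g\,\de_t+H_g .
\end{equation}
In $K(2m+1,n)$ the function $f(t)$ gives the field $f\de_t+\frac12f'\sum_iz_i\de_{z_i}$. For $n\geq2$, $SKO(n,n+1;\beta)$ is a graded subalgebra of $KO(n,n+1)$ with the same negative part, and it contains all the $g(z)$ satisfying \eqref{sho}.

The last two series, $SHO^\sim$ and $SKO^\sim$, are only filtered. The associated graded superalgebra contains $SHO(n,n)$, respectively $SKO(n,n+1;\frac{n+2}n)$, and has the same negative part.

Each graded $\g$ in the list has a graded subalgebra $\ga\subseteq\g_{\bar0}$, isomorphic to one of the Lie algebras $W_n,S_n,H_n,K_n$, such that
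\begin{equation}\label{hyp}
\ga_-=(\g_-)_{\bar0}\quad\text{and the grading of $\ga$ is $e$ times the standard one,}
\end{equation}
for some integer $e\geq1$. For $W$, $H$, $K$, and for $S(m,n)$ with $m\geq2$, take the fields (or generating functions) involving only the even indeterminates; we regard $K_1$ as $W_1$ with $e=2$. For $S(1,n)$ take the fields $f(x)\de_x+f'(x)\xi_1\de_{\xi_1}$. For $HO$ and $KO$ take the functions $\sum_if_i(x)\xi_i$, which form $W_n$. For $SHO$ and $SKO$ take those among them which are killed by $\Delta$, which form $S_n$. In the exceptional cases we have:
\begin{equation}\label{table}
\begin{array}{c|ccccc}
\g&E(1,6)&E(3,6)&E(3,8)&E(4,4)&E(5,10)\\ \hline
\ga&W_1&W_3&W_3&W_4&S_5\\
e&2&2&2&1&2\\
\nu(\g)&6&6&12&4&10
\end{array}
\end{equation}

\section{Verma modules and invariant operators}\label{verma}

Fix $r\geq1$ and denote by $\g^r$ the direct sum of $r$ copies of $\g$. Let $F$ be any $\g_0^r$-module, and let $\g_+^r$ act on it by zero. The Verma module
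\[
M(F)=U(\g^r)\otimes_{U(\g_{\geq0}^r)}F\cong U(\g_-^r)\otimes F
\]
is graded by the non-negative integers, with $\g_{-j}$ counted in degree $j$. We let $\g$ act on it diagonally. If $F=F_1\otimes\cdots\otimes F_r$, then $M(F)$ is the tensor product of the Verma modules $M(F_s)$ of $\g$.

\begin{definition}
A non-zero vector of $M(F)$ is \emph{singular} if it is annihilated by the diagonal copy of $\g_+$. We denote by $\sigma(\g,r)$ the supremum, over all $F$, of the degrees of homogeneous singular vectors.
\end{definition}

No highest weight condition is imposed. The non-zero homogeneous components of a singular vector are singular.

For a $\g_0^r$-module $V$, let $T(V)$ be the sum of the homogeneous components of the coinduced $\g^r$-module. As a space, it consists of the polynomials in $r$ copies of the indeterminates with values in $V$, and it is graded with $V$ in degree 0. In each copy an element $X\in\g$ acts by
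\begin{equation}\label{action}
X\otimes1+\sum_\alpha\phi_\alpha(X)\otimes a_\alpha ,
\end{equation}
where $\{a_\alpha\}$ is a basis of $\g_0$. We call the second summand the \emph{fibre term}. For the series of depth one, the functions $\phi_\alpha(X)$ are linear combinations of the first derivatives of the coefficients of $X$. For the contact field with generating function $g$, they are linear combinations of $\de_tg$ and of the $D_iD_jg$. Here $D_i=\de_{z_i}+l_i(z)\de_t$, with $l_i$ linear, are the fields spanning the contact distribution.

The natural pairing embeds the component of degree $d$ of $M(F)$ in the dual of $T(F^*)_d$. Thus a singular vector of degree $d$ gives a non-zero linear form on $T(F^*)$, concentrated in degree $d$, which vanishes on $\g_+T(F^*)$.

Now consider an invariant differential operator $T(V_1)\otimes\cdots\otimes T(V_r)\to T(V_0)$. By transitivity it is determined by its value at the origin. Composing this value with a linear form on $V_0$, we get zero or a singular vector of $M((V_1\otimes\cdots\otimes V_r)^*)$. Hence the total order of the operator is at most $\sigma(\g,r)$.

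\section{A first bound}\label{first}

The following result is the version for tensor products of the argument in \cite[\S4]{CCK1}.

\begin{proposition}\label{even}
Let $\g$ be a graded Lie superalgebra and let $\ga\subseteq\g_{\bar0}$ be a graded subalgebra satisfying \eqref{hyp}. Then
\[
\sigma(\g,r)\leq e\,\sigma(\ga,r)+r\,\nu(\g),
\]
where $\sigma(\ga,r)$ refers to the standard grading of $\ga$.
\end{proposition}

\begin{proof}
Let $U_k$ denote the Poincar\'e--Birkhoff--Witt filtration. The subspace $Y_k=U_k(\g^r)F=U_k(\g_-^r)\otimes F$ of $M(F)$ is stable under $\g^r_{\geq0}$. Therefore
\[
M_k=U(\ga^r)Y_k=U(\ga_-^r)Y_k
\]
is a graded $\ga^r$-submodule. Let $\gc$ be the odd part of $\g_-^r$. Then $M_k$ is spanned over $U(\ga_-^r)$ by the products of at most $k$ elements of $\gc$, tensored with $F$. In particular $M_k=M(F)$ for $k=\dim\gc$.

The image of $Y_k$ in $M_k/M_{k-1}$ is $\bigwedge^k\gc\otimes F$. By the PBW theorem, $M_k/M_{k-1}$ is induced from this $\ga_{\geq0}^r$-module. Filter $\bigwedge^k\gc$ by the degree $j$, which lies between 0 and $r\nu(\g)$. Since $\ga_+^r$ lowers the degree, it acts trivially on the successive quotients.

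We have obtained a finite filtration of $M(F)$ by graded $\ga^r$-submodules. Its quotients are the Verma modules for $\ga^r$ induced from the spaces $(\bigwedge^k\gc)_j\otimes F$, with degrees multiplied by $e$ and shifted by $j$. A singular vector of degree $d$ has a non-zero class in one of these quotients. This class is singular for $\ga$ and has degree $(d-j)/e$.
\end{proof}

\section{The degree in one even indeterminate}\label{one}

In this section $k\geq1$ is fixed, $\cO=\C[u_1,\dots,u_r]$, $\de_s=\de/\de u_s$, and $\cD$ is the Weyl algebra of $\cO$. We set
\[
b_k=kr^2+\frac{r(r-1)}2,\qquad
Q=\prod_su_s^{k+2}\prod_{s<s'}(u_s-u_{s'})^{2k+1},
\]
so that $\deg Q=b_k+2r$. For a linear factor $\alpha$ of $Q$, let $m_\alpha$ be its multiplicity. Let $\cG$ be the $\cO$-module of polynomial vector fields $\eta$ such that
\begin{equation}\label{multi}
\eta(\alpha)\in\alpha^{m_\alpha}\cO\quad\text{for all linear factors $\alpha$ of $Q$.}
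\end{equation}
Such a field preserves each ideal $\alpha^{m_\alpha}\cO$, so $\cG$ is closed under the bracket. For $i=1,\dots,r$ we define
\[
G_i(y)=\int_0^y z^i\prod_{s=1}^r(z-u_s)^k\,dz\in y^2\cO[y],\qquad
\eta_i=\sum_{s=1}^rG_i(u_s)\,\de_s .
\]
The property which motivates this choice is
\begin{equation}\label{flat}
(\de_y^jG_i)(u_s)=0\qquad\text{for }1\leq j\leq k\text{ and all }s .
\end{equation}

The next lemma belongs to the theory of free multiarrangements \cite{Z,T}, and integral bases of this kind come from \cite{BM,FWY}. We include the proof.

\begin{lemma}\label{free}
The fields $\eta_1,\dots,\eta_r$ form a basis of $\cG$ over $\cO$. The determinant of their coefficients is a non-zero scalar multiple of $Q$.
\end{lemma}

\begin{proof}
The substitutions $z=\lambda u_s$ and $z=u_{s'}+\lambda(u_s-u_{s'})$ show that $u_s^{k+2}$ divides $G_i(u_s)$ and that $(u_s-u_{s'})^{2k+1}$ divides $G_i(u_s)-G_i(u_{s'})$. So $\eta_i\in\cG$.

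Suppose that $\sum_i c_i\eta_i=0$ with $c_i\in\C(u_1,\dots,u_r)$. Then $G=\sum_i c_iG_i$ vanishes at every $u_s$. By \eqref{flat} it is divisible by $y^2\prod_s(y-u_s)^{k+1}$. Its degree in $y$ is at most $kr+r+1$, so $G=0$ and all $c_i$ vanish. Hence the determinant is non-zero.

By \eqref{multi}, the determinant of any $r$ elements of $\cG$ is divisible by $Q$. Ours has degree $\sum_i(kr+i+1)=\deg Q$. Cramer's rule now shows that the $\eta_i$ generate $\cG$.
\end{proof}

\begin{lemma}\label{fibres}
Let $C$ be a complex of flat $\cO$-modules. If $\C(\mathfrak p)\otimes_\cO C$ is exact for the residue field $\C(\mathfrak p)$ of every prime ideal $\mathfrak p$, then $C$ is exact.
\end{lemma}

\begin{proof}
Otherwise, choose an ideal $J$ which is maximal among those for which $C/JC$ is not exact. For $a\notin J$, tensor $C$ with
\[
0\to\cO/(J:a)\xrightarrow{\ a\ }\cO/J\to\cO/(J,a)\to0 .
\]
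By maximality, $(J:a)=J$ and $a$ acts bijectively on the homology of $C/JC$. So $J$ is prime, and this homology coincides with that of $\C(J)\otimes_\cO C$, a contradiction.
\end{proof}

\begin{theorem}\label{core}
Let $P$ be a linear form on $\cO$ which vanishes on all homogeneous polynomials of sufficiently large degree. Suppose that
\begin{equation}\label{div}
P\Big(\sum_{s=1}^r\de_s\big(G_i(u_s)\,g\big)\Big)=0\qquad\text{for all $g\in\cO$ and $i=1,\dots,r$.}
\end{equation}
Then $P$ vanishes in all degrees greater than $b_k$.
\end{theorem}

\begin{proof}
Linear forms on $\cO$ make up a left $\cD$-module, with $(u_sP)(g)=P(u_sg)$ and $(\de_sP)(g)=-P(\de_sg)$. By Lemma \ref{free}, condition \eqref{div} says that $\cG P=0$. The $\eta_i$ are homogeneous, so we may assume that $P$ is concentrated in one degree $d>b_k$, and we must show that $P=0$. For the Euler field $E=\sum_su_s\de_s$ we have $EP=-(d+r)P$.

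We use the Spencer complex of $\cG$ (cf.\ \cite{Ca}). It is the complex of free left $\cD$-modules $S_q=\cD\otimes_\cO\bigwedge^q_\cO\cG$, with differential
\begin{align*}
a\otimes\zeta_1\wedge\cdots\wedge\zeta_q\ \mapsto\ &\sum_i(-1)^{i-1}a\zeta_i\otimes\zeta_1\wedge\cdots\widehat{\zeta_i}\cdots\wedge\zeta_q\\
&+\sum_{i<j}(-1)^{i+j}a\otimes[\zeta_i,\zeta_j]\wedge\zeta_1\wedge\cdots\widehat{\zeta_i}\cdots\widehat{\zeta_j}\cdots\wedge\zeta_q .
\end{align*}
We have $H_0(S)=\cD/\cD\cG$. A vector field $\zeta$ normalizing $\cG$ defines a $\cD$-linear endomorphism of $S$,
\[
R_\zeta(a\otimes\omega)=a\zeta\otimes\omega-a\otimes[\zeta,\omega].
\]
If $\zeta\in\cG$, then $R_\zeta$ is homotopic to zero, through $a\otimes\omega\mapsto a\otimes\zeta\wedge\omega$.

Let $C$ be the cone of $R_E+d+r$. It is a complex of free $\cO$-modules, and it is enough to prove that it is exact. Indeed, in that case $R_E+d+r$ is surjective on $\cD/\cD\cG$. The map $a\mapsto aP$ vanishes on the image of this operator, so $P=0$.

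By Lemma \ref{fibres} it suffices to consider the fibre of $C$ at a prime ideal. Extending scalars to its residue field $\K$, we are reduced to the fibre at a point $p\in\K^r$. We may localize $\cO$, $\cD$ and $\cG$ at $p$.

Let $Q_p$ be the product of the factors $\alpha^{m_\alpha}$ of $Q$ with $\alpha(p)=0$, and let $\rho$ be the dimension of the span of these $\alpha$. Let $\cG'$ be the module of polynomial vector fields satisfying \eqref{multi} for these $\alpha$ only. It has the same localization at $p$ as $\cG$, and it is graded by the degree in the variables $u_s-p_s$. Being graded and free at $p$, it has a homogeneous basis $\zeta_1,\dots,\zeta_r$. Let $e_i\geq0$ be the degree of the coefficients of $\zeta_i$.

By Lemma \ref{free}, the determinant of this basis is $Q_p$ times a unit at $p$. Hence $\sum_ie_i=\deg Q_p$. The constant fields in $\cG'$ are those which kill the factors of $Q_p$, so exactly $\rho$ of the $e_i$ are positive. The linear factors of $Q$ span a space of dimension $r$, so at least $r-\rho$ of them do not vanish at $p$. It follows that, for every $I\subseteq\{1,\dots,r\}$,
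\begin{equation}\label{weights}
w_I:=\sum_{i\in I}(e_i-1)\leq\deg Q_p-\rho\leq\deg Q-r=b_k+r .
\end{equation}

Write $E=E_p+\tau$, with $E_p=\sum_s(u_s-p_s)\de_s$ and $\tau=\sum_sp_s\de_s$. The field $\tau$ kills every linear form vanishing at $p$, so $\tau\in\cG'$. Therefore $R_E$ is homotopic to $R_{E_p}$ on the localized complex, and hence on its fibre.

The fibre has the basis $\de^\gamma\otimes\zeta_I$, where $\gamma$ is a multi-index and $\zeta_I=\bigwedge_{i\in I}\zeta_i$. We have $\de^\gamma E_p=E_p\de^\gamma+|\gamma|\de^\gamma$, and the first summand vanishes in the fibre. Moreover $[E_p,\zeta_I]=w_I\zeta_I$. So $R_{E_p}+d+r$ acts diagonally, with eigenvalues $|\gamma|-w_I+d+r$. By \eqref{weights} these are at least $d-b_k>0$. The fibre of $C$ is thus isomorphic to the cone of an automorphism, and it is exact.
\end{proof}

\section{The degree in the other indeterminates}\label{others}

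Let $A$ be the free supercommutative algebra on finitely many even or odd indeterminates $v_i$ of degree 1. For $f\in A$, let $f^{(s)}$ be its copy in the $s$-th factor of $A^{\otimes r}$. For $\kappa\geq1$ we set
\[
B_\kappa=\sum_{j=1}^r(\kappa j-1),\qquad\text{so that}\quad B_2=r^2,\quad B_3=\frac{3r^2+r}2 .
\]

\begin{lemma}\label{coinv}
For $c\in\C^r$, let $I_c$ be the ideal of $A^{\otimes r}$ generated by the elements $\sum_sc_sf^{(s)}$, where $f$ is a monomial of degree at least $\kappa$. If $m>B_\kappa$, then $I_c$ contains the component of degree $m$ of $A^{\otimes r}$ for all $c$ in a dense open subset of $\C^r$.
\end{lemma}

\begin{proof}
The condition on $c$ is open, so it suffices to treat $c=(1,\dots,1)$. We polarize the classical relations in the coinvariant algebra of the symmetric group.

Fix $s$, let $j=r-s+1$, and take monomials $f_1,\dots,f_j$ of degree at least $\kappa$. Adjoin variables $\epsilon_i$ with the parity of $f_i$, and put $f=\sum_i\epsilon_if_i$ and $y_l=f^{(l)}$. The $y_l$ are even, and all their power sums of positive degree lie in the extension of $I_c$. Modulo this ideal we therefore have $\prod_{l=1}^r(1-y_lz)\equiv1$, that is,
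\[
\prod_{l\leq s}(1-y_lz)^{-1}\equiv\prod_{l>s}(1-y_lz).
\]
The right-hand side has degree at most $j-1$ in $z$. Taking the coefficient of $z^j\epsilon_1\cdots\epsilon_j$, we find that $j!\,(f_1\cdots f_j)^{(s)}$ is congruent to a combination of monomials which involve only the first $s$ factors and have smaller degree in the $s$-th one.

Let $d_s$ denote the degree of a monomial of $A^{\otimes r}$ in the $s$-th factor. By induction on $(d_r,\dots,d_1)$ in the lexicographic order, $A^{\otimes r}/I_c$ is spanned by monomials with $d_s\leq\kappa(r-s+1)-1$ for all $s$. These have degree at most $B_\kappa$.
\end{proof}

We can now combine the two bounds. Consider a graded space
\[
T=\C[u_1,\dots,u_r]\otimes A^{\otimes r}\otimes Y,
\]
where the $u_s$ have degree $e$ and $Y$ is concentrated in degrees between 0 and $h$. We call $u$-degree the ordinary degree in the $u_s$, and $v$-degree the degree in $A^{\otimes r}$.

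\begin{proposition}\label{key}
Let $\varphi$ be a non-zero linear form on $T$, concentrated in degree $d$. Assume the following.
\begin{itemize}
\item[(a)] There are operators $Z_{s,j}$ on $A^{\otimes r}\otimes Y$ such that, for every $f\in y^2\C[y]$, the form $\varphi$ vanishes on the image of
\[
L_f=\sum_sf(u_s)\de_s+\sum_s\sum_{j=1}^kf^{(j)}(u_s)Z_{s,j},
\]
where $f^{(j)}$ is the $j$-th derivative of $f$.
\item[(b)] For every monomial $f\in A$ of degree $\ell\geq\kappa$, the form $\varphi$ vanishes on the image of an operator $\sum_sf^{(s)}\de_s+N_f$, where $N_f$ raises the $v$-degree by at most $\ell-1$.
\end{itemize}
Then $d\leq e\,b_k+B_\kappa+h$. If $A=\C$, the summand $B_\kappa$ can be omitted.
\end{proposition}

\begin{proof}
Write $G_i(y)=\sum_{l\geq2}c_l(u)y^l$. For $g\in\cO$ and $w\in A^{\otimes r}\otimes Y$, the Leibniz rule gives
\begin{align*}
\sum_lL_{y^l}(c_lg\otimes w)={}&\sum_s\Big(\de_s\big(G_i(u_s)g\big)-(\de_yG_i)(u_s)\,g\Big)\otimes w\\
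&+\sum_{s,j}(\de_y^jG_i)(u_s)\,g\otimes Z_{s,j}w .
\end{align*}
By \eqref{flat}, only the terms $\de_s(G_i(u_s)g)\otimes w$ survive. Hence the form $g\mapsto\varphi(g\otimes w)$ satisfies \eqref{div}. By Theorem \ref{core}, $\varphi$ vanishes in $u$-degree greater than $b_k$.

Let $m$ be the smallest $v$-degree in which $\varphi$ is non-zero. For $c\in\C^r$ and $w\in(A^{\otimes r})_m\otimes Y$, put
\[
\varphi_c(w)=\varphi\big(\exp(c_1u_1+\cdots+c_ru_r)\otimes w\big).
\]
This is a polynomial in $c$, and $\varphi_c\neq0$ for generic $c$. Apply (b) to elements of $v$-degree $m-\ell$. The contribution of $N_f$ is killed by $\varphi$, by the minimality of $m$. So $\varphi_c$ vanishes on $(I_c)_m\otimes Y$, and Lemma \ref{coinv} gives $m\leq B_\kappa$.

Thus $\varphi$ is non-zero on an element of $u$-degree at most $b_k$ and $v$-degree at most $B_\kappa$, and the result follows.
\end{proof}

\section{The ten series}\label{series}

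\begin{theorem}\label{bounds}
In the standard grading, $\sigma(\g,r)$ is at most the following number:
\[
\begin{array}{l|l}
W_1&(3r^2-r)/2\\
W(m,n)&(5r^2-r)/2\\
S(m,n)\ (m\geq2),\ H(2m,n)&(7r^2-r)/2\\
S(1,n),\ HO(n,n)&(7r^2+r)/2\\
KO(n,n+1)&(7r^2+5r)/2\\
SHO(n,n),\ SHO^\sim&(9r^2+3r)/2\\
SKO(n,n+1;\beta),\ SKO^\sim&(9r^2+7r)/2\\
K(2m+1,n)&(13r^2-r)/2
\end{array}
\]
\end{theorem}

\begin{proof}
Let $\varphi$ be the linear form on $T(V)$ given by a singular vector of degree $d$. In each case we choose an even indeterminate $u$ and at most two odd indeterminates, which we call \emph{spare}. The remaining indeterminates are the $v_i$. The space $Y$ is the tensor product of $V$ with the Grassmann algebra on the $r$ copies of the spare indeterminates. We exhibit elements of $\g_+$ which act, by \eqref{action}, as required in Proposition \ref{key}, up to non-zero scalars. Except for $K$, we have $e=1$ and $\kappa=2$.

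\smallskip
\emph{Type $W$.} Take $u=x_1$. The fields $f(u)\de_u$ give (a) with $k=1$. The fields $f(v)\de_u$ give (b), since their fibre terms have $v$-degree $\ell-1$. So $d\leq b_1+B_2$, and $d\leq b_1$ for $W_1$.

\smallskip
\emph{Type $S$.} For $m\geq2$ take $u=x_1$. The fields $f(u)\de_u-f'(u)x_2\de_{x_2}$ give (a) with $k=2$, and the fields $f(v)\de_u$ give (b). So $d\leq b_2+B_2$.

For $m=1$ let $\xi_1$ be spare, and use $f(u)\de_u+f'(u)\xi_1\de_{\xi_1}$ and $f(v)\de_u$. These fields lie in the derived algebra, since the homogeneous ones are eigenvectors of $u\de_u+\xi_1\de_{\xi_1}$ with non-zero eigenvalue. So $d\leq b_2+B_2+r$.

\smallskip
\emph{Type $H$.} Let $u,p$ be a conjugate pair of even indeterminates, so that $p$ is one of the $v_i$. The function $pf(u)$ generates $f\de_u-f'p\,\de_p$, which gives (a) with $k=2$. For (b) take $g=\int f(v)\,dp$. Its field is $f(v)\de_u$ plus a field in the $v_i$ with coefficients of degree $\ell$, and its fibre term has $v$-degree $\ell-1$. So $d\leq b_2+B_2$.

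\smallskip
\emph{Type $K$.} Take $u=t$, so that $e=2$. The field of $f(t)$ is $f\de_t+\frac12f'\sum_iv_i\de_{v_i}$, and its fibre term involves only $f'$ and $f''$. This gives (a) with $k=2$. By \eqref{contact}, the functions $f(v)$ of degree $\ell\geq3$ give (b) with $\kappa=3$. So $d\leq2b_2+B_3$.

\smallskip
\emph{Type $HO$.} Take $u=x_1$ and let $\xi_1$ be spare. The functions $f(u)\xi_1$ give (a) with $k=2$, and the functions $\xi_1f(v)$ give (b). So $d\leq b_2+B_2+r$.

\smallskip
\emph{Type $SHO$.} Take $u=x_1$ and let $\xi_1,\xi_2$ be spare. The functions $f(u)\xi_1-f'(u)x_2\xi_2$ satisfy \eqref{sho} and give (a) with $k=3$. For (b) take
\[
g=\xi_1f(v)-\xi_1\xi_2\,\tilde f(v),\qquad \tilde f=\int_0^{x_2}\Delta f\,dx_2 .
\]
We have $\Delta\tilde f=0$ and $\Delta g=-\xi_1\Delta f+\xi_1\de_{x_2}\tilde f=0$. Since $x_2$ divides $\tilde f$, the function $g$ satisfies \eqref{sho}. Since $\tilde f$ has degree $\ell-1$, all terms in the action of $g$ other than $f(v)\de_u$ raise the $v$-degree by at most $\ell-1$. So $d\leq b_3+B_2+2r$. This argument is valid for all $n\geq2$.

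\smallskip
\emph{Types $KO$ and $SKO$.} Here $t$ is odd, so the degree in its $r$ copies is at most $r$. Let $j\leq r$ be the smallest such degree in which $\varphi$ is non-zero. By \eqref{contact} and \eqref{action}, a function $g(z)$ acts as it does for $HO$, up to a term which lowers the degree in $t$. Therefore the restriction of $\varphi$ to the elements of degree $j$ in $t$ satisfies the conditions just checked for $HO$, respectively for $SHO$. The bound increases by $2r$.

\smallskip
\emph{Types $SHO^\sim$ and $SKO^\sim$.} For a filtered superalgebra the Verma module is filtered by degree, and its associated graded module is a Verma module for the associated graded superalgebra. The highest term of a singular vector is then singular for $SHO$, respectively for $SKO$, and the same bounds apply.
\end{proof}

\section{Other gradings}\label{regr}

Let $\g$ be one of the graded superalgebras of the list, and let $\ga$ be as in Section \ref{prelim}. We write $\g^{\rm st}_j$ for the components of the standard grading, and put $L_j=\bigoplus_{i\geq j}\g_i^{\rm st}$. The number of even indeterminates of $\g$ is $n_0=\dim(\g_-^{\rm st})_{\bar0}$.

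\begin{definition}
A \emph{regrading} of $\g$ is a second $\Z$-grading, bounded below and with finite-dimensional components, such that $\g$ is bigraded and $\ga$ is a graded subalgebra whose grading is defined by assigning degrees to its indeterminates.
\end{definition}

This includes the non-standard gradings of \cite{K,CaK,GLS}, which are obtained by assigning degrees to the indeterminates. In this section $\g_\pm$, $M(F)$ and $\sigma(\g,r)$ refer to the regrading.

\begin{theorem}\label{criterion}
For every regrading we have $\dim(\g_-)_{\bar0}\geq n_0$, and the following hold.
\begin{enumerate}
\item If $\dim(\g_-)_{\bar0}=n_0$, then $\sigma(\g,r)=O(r^2)$. In particular it is finite for all $r$.
\item If $\dim(\g_-)_{\bar0}>n_0$, then $\sigma(\g,r)=\infty$ for all sufficiently large $r$. More precisely, $M(\C)^{\otimes r}$ contains singular vectors of arbitrarily large degree.
\end{enumerate}
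\end{theorem}

\begin{proof}
Every indeterminate $x$ of $\ga$ has positive degree. Otherwise the fields $x^j\de$, for a suitable partial derivative $\de$, or the generating functions $x^j$, would give infinitely many independent elements with degrees bounded above. Consequently
\begin{equation}\label{incl}
(\g_-^{\rm st})_{\bar0}=\ga_-^{\rm st}\subseteq(\g_-)_{\bar0},
\end{equation}
which proves the inequality.

Suppose that equality holds in \eqref{incl}. Then no root vector of $\ga_0^{\rm st}$ has negative degree. Opposite root vectors have opposite degrees, so all of them have degree zero. Hence the new grading of $\ga$ is a positive multiple of the standard one, and \eqref{hyp} holds. Proposition \ref{even} and Theorem \ref{bounds} give (1).

Suppose that the inclusion is strict. Then there is a non-zero even bihomogeneous element $X\in\g_-\cap L_0$. Let $\mathbf 1$ be the generator of the Verma module $M(\C)$ of $\g$, and put
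\[
Y_0=U(L_0)\mathbf 1,\qquad Y=U(\g_+)Y_0 .
\]
We claim that $\g_+$ acts on $Y$ through a finite-dimensional quotient. Since $\g/\g_+$ is finite-dimensional and bigraded, $L_j\subseteq\g_+$ for some $j\geq1$. As $L_j$ is an ideal of $L_0$ which kills $\mathbf 1$, it kills $Y_0$. By \eqref{incl}, the complement $\g_+\cap\g_-^{\rm st}$ of $\g_+\cap L_0$ in $\g_+$ is purely odd. By the PBW theorem, $Y$ is obtained from $Y_0$ by applying products of distinct basis elements of this complement. Such a product has standard degree at least $-\nu$, where $\nu$ is the value of $\nu(\g)$ for the standard grading. So $L_{j+\nu}$ kills $Y$, and the claim follows. Let $q$ be the dimension of the image of $\g_+$ in $\operatorname{End}Y$.

The graded $\g_+$-submodule $Y^{\otimes r}$ of $M(\C)^{\otimes r}$ has finite-dimensional components. Assume that its singular vectors have bounded degree. Then its graded dual is finitely generated over a positively graded Lie superalgebra of dimension $q$. So the part of $Y^{\otimes r}$ of degree at most $d$ has dimension $O(d^q)$. On the other hand, the vectors $X^{i_1}\mathbf 1\otimes\cdots\otimes X^{i_r}\mathbf 1$ are linearly independent, and the number of those of degree at most $d$ grows like $d^r$. Hence $r\leq q$, and (2) holds for all $r>q$.
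\end{proof}

For example, the realizations of $E(3,6)$ in superdimension $4|3$ and of $E(3,8)$ in superdimension $4|5$ fall under case (2). This agrees with the computations reported in \cite{GLS}, where singular vectors of all degrees are found for these two gradings.

\section{Conclusions}

Collecting the results above, we obtain the universal bound.

\begin{theorem}\label{main}
Let $\g$ be any infinite-dimensional superalgebra of Kac's list, with its standard grading or filtration. For all $r\geq1$,
\[
\sigma(\g,r)\leq7r^2+9r .
\]
In particular, every $\g$-invariant $r$-linear differential operator between tensor fields of arbitrary types has total order at most $7r^2+9r$.
\end{theorem}

\begin{proof}
For the series this is Theorem \ref{bounds}. For the exceptional superalgebras we apply Proposition \ref{even} to the data \eqref{table}, and we bound $\sigma(\ga,r)$ by Theorem \ref{bounds}. For $E(1,6)$, $E(3,6)$, $E(3,8)$, $E(4,4)$, $E(5,10)$ we get, respectively,
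\[
3r^2+5r,\quad 5r^2+5r,\quad 5r^2+11r,\quad \frac{5r^2+7r}2,\quad 7r^2+9r .
\]
None of these exceeds $7r^2+9r$. The statement on operators follows from Section \ref{verma}.
\end{proof}

\begin{remark}
On the line, the Wronskian $\det(d^jf_s/dx^j)_{1\leq j,s\leq r}$ is an invariant operator from functions to densities of weight $r(r+1)/2$. Therefore
\[
\frac{r(r+1)}2\leq\sup_\g\sigma(\g,r)\leq7r^2+9r .
\]
The presence of an even indeterminate is essential: for the finite-dimensional superalgebra $W(0,n)$, the Berezin integral is an invariant linear operator of order $n$.
\end{remark}

We finally deduce the statement on dimensions conjectured in \cite{GLS}.

\begin{corollary}\label{dimension}
Let $\g$ be a graded superalgebra of the list with its standard grading, or with a regrading as in Theorem \ref{criterion}(1). There is a constant $C=C(\g,r)$ with the following properties, for all finite-dimensional $\g_0$-modules $F_0,\dots,F_r$.
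\begin{enumerate}
\item The singular vectors of $M(F_1)\otimes\cdots\otimes M(F_r)$ span a space of dimension at most $C\dim F_1\cdots\dim F_r$.
\item If $F_0$ and $F_1$ are irreducible, the space of even invariant differential operators $T(F_1^*)\otimes\cdots\otimes T(F_r^*)\to T(F_0^*)$ has dimension at most $C\dim F_2\cdots\dim F_r$.
\end{enumerate}
In the situation of Theorem \ref{criterion}(2), the space in (1) is infinite-dimensional for trivial fibres and large $r$.
\end{corollary}

\begin{proof}
Let $U'$ be the part of $U(\g_-^r)$ of degree at most $\sigma(\g,r)$, and let $C=\dim U'$. All singular vectors lie in $U'\otimes F_1\otimes\cdots\otimes F_r$, which gives (1).

The operators in (2) form a subspace of the space of even maps in
\[
\Hom_{\g_0}(F_0,N\otimes F_1)\cong\Hom_{\g_0}(N^*\otimes F_0,F_1),\qquad N=U'\otimes F_2\otimes\cdots\otimes F_r .
\]
Let $l$ be the dimension of this space of even maps. By Schur's lemma, $F_0^{\oplus l}$ embeds in $N\otimes F_1$, and $N^*\otimes F_0$ maps onto $F_1^{\oplus l}$. Multiplying the two resulting inequalities of dimensions gives $l\leq\dim N$. The last assertion is Theorem \ref{criterion}(2).
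\end{proof}

The dependence on the fibres in (2) cannot be removed when $r\geq2$. Already for $W_3$, the bilinear operators of order zero are counted by Littlewood--Richardson coefficients, which are unbounded.

\end{document}
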